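\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hh}{\mathfrak h}
\newcommand{\vac}{\mathbf 1}
\newcommand{\mcb}{\mathcal B}
\newcommand{\mci}{\mathcal I}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ordermonster}{2^{46}3^{20}5^97^611^213^3\,17{\cdot}19{\cdot}23{\cdot}29{\cdot}31{\cdot}41{\cdot}47{\cdot}59{\cdot}71}

\begin{document}

\begin{center}
{\Large\bf Existence and order of the Monster\\[2mm] from a pair of Ising vectors}

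\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the automorphism group of the Moonshine VOA (vertex operator
algebra) is a finite simple group of Monster type, and we compute its order by hand.
One lemma about two commuting Ising vectors replaces the construction of extra
automorphisms. The order then follows from two linear equations. We use no Virasoro frame,
no real form and no characterization theorem for finite simple groups. The only sporadic
groups about which we assume anything are $Co_1$ and $Co_2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Following Griess and Lam \cite{gl}, we say that a finite group $G$ has \emph{Monster type}
if it contains an involution $z$ with three properties: $C=C_G(z)$ has shape $2^{1+24}Co_1$;
$C_G(O_2(C))=\la z\ra$; and $C$ contains a conjugate of $z$ other than $z$.

In this article, VOAs are complex. A \emph{holomorphic} VOA is a simple, rational,
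$C_2$-cofinite VOA of CFT type with just one irreducible module. An \emph{Ising vector} is a
weight $2$ vector $e$ which is the conformal vector of a subVOA $\Vir(e)\cong L(\frac12,0)$.
Two Ising vectors \emph{commute} if their vertex operators do.

\begin{thm}\label{main}
There is a holomorphic VOA $V$ of central charge $24$ with $V_1=0$ which contains two
commuting Ising vectors. It is unique up to isomorphism, and

(i) $\Aut(V)$ is a finite simple group of Monster type, acting faithfully on $V_2$;

(ii) $|\Aut(V)|=\ordermonster$.
\end{thm}

The VOA studied in \cite{gl} is Shimakura's \cite{sh11}. It is holomorphic of central charge
$24$, has no weight $1$ vectors and contains $48$ commuting Ising vectors. So Theorem
\ref{main} includes the main theorem of \cite{gl}.

Here is the plan. The $\ZZ_2$-orbifold $V^\natural$ of the Leech lattice VOA comes with an
involution $z$ whose centralizer is easy to find. The traditional difficulty is to produce
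any automorphism outside that centralizer. We show in Lemma \ref{pair} that the product of
the Miyamoto involutions of \emph{any} two commuting Ising vectors is conjugate to $z$. The
reason is that the twisted module of this product has a vector of weight
$\frac12+\frac12=1$, so the orbifold leads back to the Leech lattice. Three commuting Ising
vectors then give a four-group of conjugates of $z$, and (i) follows in a few lines.

For (ii), the same lemma reduces us to counting commuting pairs of Ising vectors. By Sakuma's
theorem, two Ising vectors are in one of nine relative positions. We find the averages over
Ising vectors of polynomials of degree at most $4$. Two such polynomials, vanishing in most
of the nine positions, give the count.

\subsection{About existence proofs of the Monster}

Griess \cite{grfg} constructed the Monster by writing down an algebra and an extra
automorphism of it. The treatments of Tits \cite{tits}, Conway \cite{conway} and
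Frenkel, Lepowsky and Meurman \cite{flm} also rest on explicit extra symmetry.
Miyamoto \cite{m04} used Virasoro frames over the real field. Griess and Lam \cite{gl} used
the $2^{10}$ irreducible modules of $V_{\sqrt2E_8}^+$, the action of $O^+(10,2)$ on them,
and a positive definite real form. The closest precedent for our proof of (i) is that of
Carnahan \cite{car}. Like us, he starts from the general theory of cyclic orbifolds. He then
builds triality from an action of $Sym_4$ on the VOA of the Niemeier lattice with root system
$A_1^{24}$. Lemma \ref{pair} makes these auxiliary constructions unnecessary.

The order has been harder to reach. It is quoted in \cite{gl} from characterization theorems,
and \cite{car} obtains upper and lower bounds. The proof of Griess, Meierfrankenfeld and
Segev \cite{gms} identifies the stabilizers of the nine kinds of pairs, and so needs the Baby
Monster, $Fi_{22}$, $Fi_{23}$, $Th$ and $HN$. H\"ohn and Seysen \cite{hs} avoid those groups.
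They find the numbers $n$ and $k$ of our Section \ref{order} by extensive machine computation
in dimension $196884$. We obtain both numbers from the short table in the Appendix.

Several of our steps are borrowed. Recognizing $V^\natural$ by orbifolding back to the Leech
lattice is the method of \cite{ly} and \cite{gl}, where a whole frame is assumed; our point is
that two Ising vectors suffice. For the treatment of multiplicity spaces in Lemma \ref{pair},
compare \cite{km}. Lemma \ref{quot} is a case of \cite{sh04}, and the commutator calculation
in Theorem \ref{cent} follows \cite{ls,gl}. The arguments for finiteness and simplicity go
back to \cite{tits}; for versions in VOA theory see \cite{m04,sh14,car}. Counting by averages
is familiar from spherical designs \cite{dgs}, and our averaging formulas are close in spirit
to the trace formulas of Norton and Matsuo \cite{norton,mat}.

\subsection{Table of notations}

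{\small
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
\textbf{Notation}&\textbf{Explanation}&\textbf{See}\\ \hline\hline
$\Lambda$, $\Lambda(4)$, $\hh$& Leech lattice, its norm $4$ vectors, $\CC\otimes\Lambda$&Sec.~\ref{leech}\\ \hline
$G$, $z$, $C$& $\Aut(V^\natural)$, the orbifold involution, $C_G(z)$&Sec.~\ref{leech}\\ \hline
$\mcb$, $\mcb^u$& the algebra $V_2^\natural$, the fixed points of $u$ on it&Sec.~\ref{leech}\\ \hline
$J$& the subalgebra of self-adjoint operators on $\hh$&\eqref{B}\\ \hline
$Q$& the normal subgroup $2^{1+24}$ of $C$&Lemma \ref{quot}\\ \hline
$t(e)$& Miyamoto involution of the Ising vector $e$&Sec.~\ref{ising}\\ \hline
$e^\pm(\alpha)$& the two Ising vectors attached to $\pm\alpha\in\Lambda(4)$&\eqref{ealpha}\\ \hline
$E$& a four-group whose involutions are conjugate to $z$&Notation \ref{four}\\ \hline
$\mci$, $\Av$& the $G$-orbit of the $e^\pm(\alpha)$, the average over it&Sec.~\ref{inv}\\ \hline
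$D$, $J(u)$& diagonal part of $J$, conjugate of $J$ attached to $u$&Notation \ref{Ju}\\ \hline
\end{tabular}
\end{center}}

\section{Simple current extensions}

We quote three general theorems, none of which involves the Monster. For a possibly twisted
module $M$ of a VOA of central charge $c$, put
$Z_M(a,\tau)=\tr_M o(a)q^{L(0)-c/24}$, where $o(a)$ is the weight preserving mode of $a$ and
$q=e^{2\pi\sqrt{-1}\,\tau}$. Let $L[0]$ be Zhu's grading operator \cite{zhu}.

\begin{thm}\label{orb}
Let $U$ be a holomorphic VOA of central charge $24$, and let $u\in\Aut(U)$ satisfy $u^2=1$.

(i) \textup{\cite{zhu,dlm}} There is a unique irreducible $u$-twisted module $U(u)$. There is
a constant $\gamma\ne0$, equal to $1$ if $u=1$, with the following property. If $a\in U^u$
and $L[0]a=ka$, the value of $\tr_Uo(a)u\,q^{L(0)-1}$ at $-1/\tau$ is
$\gamma\tau^kZ_{U(u)}(a,\tau)$.

(ii) \textup{\cite[Section 5]{ems}, \cite{cm}} Suppose that the weights of $U(u)$ are
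positive and lie in $\frac12\ZZ$. Then $U^u$ is rational and $C_2$-cofinite. It has exactly
four irreducible modules, all simple currents: the two eigenspaces of $u$ on $U$, and the
parts $U(u)_\ZZ$ and $U(u)_{1/2+\ZZ}$ of $U(u)$. Moreover, $U^u\oplus U(u)_\ZZ$ is a
$\ZZ_2$-graded holomorphic VOA extending $U^u$.
\end{thm}

\begin{thm}[{\cite[Proposition 5.3]{dm1}; see also \cite{sh04}}]\label{ext}
Let $U^0\oplus U^1$ and $\tilde U^0\oplus\tilde U^1$ be simple VOAs which are $\ZZ_2$-graded
simple current extensions of $U^0$ and $\tilde U^0$. An isomorphism $U^0\to\tilde U^0$ which
carries the isomorphism class of $U^1$ to that of $\tilde U^1$ extends to an isomorphism of
the two extensions in exactly two ways. These differ by a sign on $U^1$.
\end{thm}

\begin{thm}[{\cite[Theorem 3]{dm2}}]\label{abelian}
A holomorphic VOA of central charge $24$ whose weight $1$ Lie algebra is nonzero and abelian
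is isomorphic to the Leech lattice VOA.
\end{thm}

\subsection{Simple current extension of $V_\Lambda^+$}\label{leech}

Let $\Lambda$ be the Leech lattice, with form $\la\ ,\ \ra$. We use the following standard
facts \cite{splag,atlas}. The set $\Lambda(4)$ of norm $4$ vectors has $196560$ elements,
spans $\Lambda$, and is one orbit of $O(\Lambda)$. Distinct pairs $\pm\alpha$ in it give
distinct nonzero classes mod $2\Lambda$. Each $\alpha\in\Lambda(4)$ has odd inner product
with exactly $47104$ of the $98280$ pairs. The group $Co_1=O(\Lambda)/\{\pm1\}$ is simple of
order $2^{21}3^95^47^2\,11{\cdot}13{\cdot}23$, and acts faithfully and irreducibly on
$\Lambda/2\Lambda$.

The lattice VOA $V_\Lambda$ is holomorphic, with weight $1$ space $\hh=\CC\otimes\Lambda$. By
\cite{dn}, restriction to $\hh$ gives an exact sequence
\begin{equation}\label{dn}
1\to\Hom(\Lambda,\CC^\times)\to\Aut(V_\Lambda)\to O(\Lambda)\to1 .
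\end{equation}
Let $\theta$ be the usual involution lifting $-1$, with fixed point VOA $V_\Lambda^+$. It
inverts the torus $\Hom(\Lambda,\CC^\times)$, in which every element is a square. Hence
\emph{all lifts of $-1$ are conjugate under the torus}.

The module $V_\Lambda(\theta)$ has graded dimension
$2^{12}q^{3/2}\prod_{r\ge1}(1-q^{r-1/2})^{-24}$ \cite{flm}. So Theorem \ref{orb}(ii) gives a
holomorphic VOA
\[
V^\natural=V_\Lambda^+\oplus V_\Lambda(\theta)_\ZZ ,\qquad V_1^\natural=0 .
\]
The four irreducible $V_\Lambda^+$-modules are distinguished by their lowest weights
$0,1,2,\frac32$. Let $z$ act as $1$ and $-1$ on the two summands of $V^\natural$, and put
$G=\Aut(V^\natural)$ and $C=C_G(z)$.

If $V$ is holomorphic and $V_1=0$, then $V_2$ is a commutative algebra under $ab=a_1b$. It
has a nondegenerate associative symmetric form, given by $(a,b)\vac=a_3b$, and the conformal
vector satisfies $\omega a=2a$. For $\mcb=V_2^\natural$ we have an orthogonal decomposition
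\cite{flm}
\begin{equation}\label{B}
\mcb=J\oplus\bigoplus_{\pm\alpha\in\Lambda(4)}\CC X_\alpha\oplus\mcb^-,\qquad
196884=300+98280+98304 .
\end{equation}
Here $\mcb^-$ is the space negated by $z$, the vector $X_\alpha=e^\alpha+\theta e^\alpha$ has
norm $2$, and $J$ is spanned by the $h(-1)^2\vac$ with $h\in\hh$. Inside $V_\Lambda$, the
operator $(X_\alpha)_1$ kills $\hh$, while $A\mapsto A_1|_\hh$ identifies $J$ with the
self-adjoint operators on $\hh$. In terms of operators, the product on $J$ is $AA'+A'A$, the
form is $\frac12\tr AA'$, and $\omega$ is the identity.

\section{Centralizer of an involution}

\begin{lem}\label{quot}
The group $C$ has a normal subgroup $Q$, containing $z$, with
$Q/\la z\ra\cong\Hom(\Lambda,\pm1)\cong\Lambda/2\Lambda$ and $C/Q\cong Co_1$ acting naturally.
\end{lem}

\begin{proof}
An automorphism of $V_\Lambda^+$ preserves lowest weights of modules, so it fixes the class
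of every irreducible module. Theorem \ref{ext}, applied to $V^\natural$ and to $V_\Lambda$,
gives
\[
C/\la z\ra\cong\Aut(V_\Lambda^+)\cong C_{\Aut(V_\Lambda)}(\theta)/\la\theta\ra .
\]
The centralizer of $\theta$ meets the torus of \eqref{dn} in $\Hom(\Lambda,\pm1)$. It maps
onto $O(\Lambda)$, because the torus is transitive on the lifts of $-1$.
\end{proof}

\subsection{Conformal vectors of central charge $\frac12$}\label{ising}

We recall some facts from \cite{dmz,m96}. The VOA $L(\frac12,0)$ is rational, with
irreducible modules $L(\frac12,i)$ for $i=0,\frac12,\frac1{16}$. For an Ising vector $e$, the
\emph{Miyamoto involution} $t(e)$ is the automorphism which is $-1$ on the
$\Vir(e)$-submodules of type $\frac1{16}$ and $1$ on those of types $0$ and $\frac12$. The
operator $e_1$ is semisimple with nonnegative eigenvalues. A vector killed by $e_1$ is a
vacuum vector for $\Vir(e)$, so its vertex operator commutes with that of $e$.

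Let $V$ be holomorphic with $V_1=0$. Then $ee=2e$ and $(e,e)=(e,\omega)=\frac14$. Write $V$
as a direct sum of graded irreducible $\Vir(e)$-modules. All summands except $\Vir(e)$ begin
in weight at least $2$. So the eigenvalues of $e_1$ on $V_2$ are $2$, with eigenspace $\CC e$,
and otherwise lie in $\{0,\frac12,\frac1{16}\}$.

For $\alpha\in\Lambda(4)$, the vectors
\begin{equation}\label{ealpha}
e^\pm(\alpha)=\tfrac1{16}\alpha(-1)^2\vac\pm\tfrac14X_\alpha\in V_\Lambda^+
\end{equation}
are commuting Ising vectors. They commute with the $e^\pm(\beta)$ if $\la\alpha,\beta\ra=0$.
On $V_\Lambda$, both have as Miyamoto involution the torus element
$\beta\mapsto(-1)^{\la\alpha,\beta\ra}$ \cite{dmz,ls}. By the proof of Lemma \ref{quot}, $C$
permutes the $196560$ vectors \eqref{ealpha} transitively.

\begin{lem}\label{pair}
Let $V$ be a holomorphic VOA of central charge $24$ with $V_1=0$, and let $e,f\in V$ be
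commuting Ising vectors. There is an isomorphism $V\to V^\natural$ which carries $t(e)t(f)$
to $z$ and $\{e,f\}$ to $\{e^+(\alpha),e^-(\alpha)\}$ for some $\alpha\in\Lambda(4)$.
\end{lem}

\begin{proof}
Put $u=t(e)t(f)$ and $R=\Vir(e)\otimes\Vir(f)$. Then $u^2=1$ and $R\subset V^u$.

\emph{Step 1: the twisted module.} The nine irreducible $R$-modules $M_i$ are indexed by
$i\in\{0,\frac12,\frac1{16}\}^2$. Write $Z_i=Z_{M_i}$. Decomposing $V$ into graded
irreducible $R$-modules gives
\[
Z_V(a,\tau)=\sum_iZ_i(a,\tau)\,m_i(\tau)\qquad(a\in R),
\]
where $m_i$ is the character of the multiplicity space of $M_i$. It converges because the
character of $V$ does. If $L[0]a=ka$, then by \cite{zhu,dlm} we have
$Z_i(a,-1/\tau)=\tau^k\sum_jS_{ij}Z_j(a,\tau)$, where $S$ is the tensor square of the Ising
matrix
\[
\frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\ \sqrt2&-\sqrt2&0\end{pmatrix}.
\]
Since the Zhu algebra of $R$ is $\CC^9$, there are $a^j\in R$ such that $o(a^j)$ acts as
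$\delta_{ij}$ on the top level of $M_i$. So the functionals $Z_j(\,\cdot\,,\tau)$ are
linearly independent when $\operatorname{Im}\tau$ is large. For such $\tau$, the identity
$Z_V(a,-1/\tau)=\tau^kZ_V(a,\tau)$ therefore gives $\sum_iS_{ij}m_i(-1/\tau)=m_j(\tau)$.

Let $\epsilon_i$ be the sign by which $u$ acts on $M_i$. Let $j'$ be obtained from $j$ by
interchanging $0$ and $\frac12$ in both coordinates. The matrix shows that
$\epsilon_iS_{ij}=S_{ij'}$. Hence, by Theorem \ref{orb}(i),
\begin{equation}\label{tw}
\gamma Z_{V(u)}(a,\tau)=\sum_{i,j}\epsilon_iS_{ij}Z_j(a,\tau)\,m_i(-1/\tau)
=\sum_jZ_j(a,\tau)\,m_{j'}(\tau)\qquad(a\in R).
\end{equation}
The right side is the trace on the space obtained from $V$ by replacing each summand $M_{j'}$
by $M_j$. This changes the lowest weight of a summand by $0$, $\pm\frac12$ or $\pm1$. The
summand $R$ becomes $M_{(1/2,1/2)}$, with lowest weight $1$, and all other summands of $V$
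have lowest weight at least $2$. Taking $a=\vac$, we see that the weights of $V(u)$ lie in
$\frac12\ZZ$ and are at least $1$. In particular $u\ne1$. Taking $a=a^{(1/2,1/2)}$, we see
that $o(a)$ has nonzero trace on the lowest weight space $V(u)_1$. So there is a nonzero
$h\in V(u)_1$ with $e_1h=f_1h=\frac12h$.

\emph{Step 2: the isomorphism.} By Theorem \ref{orb}(ii), $\tilde V=V^u\oplus V(u)_\ZZ$ is
holomorphic. Its grading involution is $-1$ on $\tilde V_1\neq0$, so this Lie algebra is
abelian. By Theorem \ref{abelian} we may identify $\tilde V$ with $V_\Lambda$. The grading
involution is a lift of $-1$, so we may take it to be $\theta$. Now $V^u=V_\Lambda^+$. The
$(-1)$-eigenspace of $u$ is an irreducible $V_\Lambda^+$-module with lowest weight at least
$2$, hence is $V_\Lambda(\theta)_\ZZ$. Theorem \ref{ext} gives an isomorphism
$V\to V^\natural$ carrying $u$ to $z$.

\emph{Step 3: the two vectors.} Write $e=A+\sum c_\alpha X_\alpha$ with $A\in J$. The
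operator $A=e_1|_\hh$ is semisimple with nonnegative eigenvalues, its trace is
$2(e,\omega)=\frac12$, and $Ah=\frac12h$. So $2A$ is the orthogonal projection onto $\CC h$.
Each $h'\in h^\perp$ is killed by $e_1$, so $h'(0)e=0$. Thus $c_\alpha=0$ unless
$\alpha\in\CC h$. Since $(e,e)=\frac14$ and $(A,A)=\frac18$, the line $\CC h$ does contain
some $\alpha\in\Lambda(4)$, and $c_\alpha=\pm\frac14$. Hence $e=e^\pm(\alpha)$. The same
applies to $f$, with the same $h$, and $f\ne e$.
\end{proof}

\begin{thm}\label{cent}
We have $t(e^+(\alpha))\,t(e^-(\alpha))=z$ for all $\alpha\in\Lambda(4)$. The group
$Q=O_2(C)$ is extraspecial of order $2^{25}$, and $C_G(Q)=\la z\ra$.
\end{thm}

\begin{proof}
The product is trivial on $V_\Lambda^+$, and it is not $1$ by Lemma \ref{pair}. So it is $z$.
The element $t(e^+(\alpha))$ lies in $Q$ and maps to $\alpha+2\Lambda$. It fixes
$e^+(\beta)$ if $\la\alpha,\beta\ra$ is even, and otherwise sends it to $e^-(\beta)$. Hence
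\[
[\,t(e^+(\alpha)),\,t(e^+(\beta))\,]=z^{\la\alpha,\beta\ra}.
\]
Since $\Lambda$ is unimodular and spanned by $\Lambda(4)$, the commutator form on
$Q/\la z\ra$ is nondegenerate. So $Q$ is extraspecial. Finally, $C_G(Q)\le C$, and $C/Q$ is
simple and faithful on $Q/\la z\ra$. Thus $Q=O_2(C)$ and $C_G(Q)=Z(Q)$.
\end{proof}

\begin{nota}\label{four}
The standard coordinates for $\Lambda$ provide an orthogonal basis $h_1,\dots,h_{24}$ of
$\hh$, of norm $2$, with $h_i\pm h_j\in\Lambda(4)$ for $i\ne j$. Put
\[
z'=t(e^+(h_1+h_2))\,t(e^+(h_1-h_2))\in Q,\qquad E=\la z,z'\ra .
\]
The three Ising vectors $e^+(h_1+h_2)$, $e^-(h_1+h_2)$ and $e^+(h_1-h_2)$ commute, and the
products of their Miyamoto involutions in pairs are $z$, $z'$ and $zz'$. So by Lemma
\ref{pair}, \emph{$E$ is a four-group whose three involutions are conjugate in $G$}.
\end{nota}

\section{Analysis of the finite group $\Aut(V)$}

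The VOA $V^\natural$ satisfies the hypotheses of Theorem \ref{main}, and by Lemma \ref{pair}
it is the only one that does. It remains to study $G$.

\subsection{$\Aut(V)$ is of Monster type}

\begin{thm}\label{simple}
$G$ is a finite simple group of Monster type, and it is faithful on $\mcb$.
\end{thm}

\begin{proof}
A $C_2$-cofinite VOA of CFT type is finitely generated \cite{gn}, so $G$ is an algebraic
group \cite[Theorem 2.4]{dg}. Each of $z,z',zz'$ has finite centralizer, so each acts as $-1$
on the Lie algebra of $G$. Their product is $1$, so the Lie algebra is $0$ and $G$ is finite.
It has Monster type by Lemma \ref{quot}, Theorem \ref{cent} and Notation \ref{four}.

Let $K$ be a normal subgroup of $G$. Suppose first that $z\notin K$. Then $K\cap Q$ is normal
in $Q$ and misses its center, so is trivial. Thus $K\cap C$ centralizes $Q$ and is trivial
too. So each of $z,z',zz'$ acts on $K$ without nontrivial fixed points, and therefore inverts
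$K$. But then $zz'$ also centralizes $K$, whence $K=1$.

Now let $z\in K$. Then $z'\in K$, and $Q\le K$ by irreducibility of $Q/\la z\ra$. If
$K\cap C=Q$, then by conjugation $K\cap C_G(z')$ has derived group $\la z'\ra$. This is
impossible, since it contains $C_Q(z')$, whose derived group is $\la z\ra$. As $C/Q$ is
simple, we get $C\le K$. A Sylow $2$-subgroup $P$ of $C$ has center $\la z\ra$, so
$N_G(P)\le C$. Therefore $P$ is a Sylow subgroup of $G$, and so of $K$. The Frattini argument
gives $G=KN_G(P)=K$.

So $G$ is simple. It is faithful on $\mcb$ because $z$ acts nontrivially.
\end{proof}

This completes the existence proof. The rest of the article determines $|G|$.

\subsection{Invariants of degree at most four}\label{inv}

Let $\mci$ be the $G$-orbit containing the vectors $e^\pm(\alpha)$, and let $\Av$ denote the
average over $f\in\mci$. We shall express $\Av\,(f,a)^k$, for $k\le4$ and $a\in\mcb$, through
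the obvious invariants
\[
p_1(a)=(a,\omega),\quad p_2(a)=(a,a),\quad p_3(a)=(aa,a),\quad p_4(a)=(aa,aa).
\]
The restriction of $p_k$ to $J$ is a nonzero multiple of $\tr A^k$.

\begin{lem}\label{conway}
(i) A $Co_1$-invariant form of degree at most $4$ on $J$ is a polynomial in the $\tr A^k$,
$k\le4$.

(ii) A form of degree at most $2$ on $J$ which is invariant under the stabilizer $Co_2$ of
$\alpha\in\Lambda(4)$ is a polynomial in $\tr A$, $\tr A^2$, $\la A\alpha,\alpha\ra$ and
$\la A^2\alpha,\alpha\ra$.
\end{lem}

\begin{proof}
Both statements are classical for the orthogonal groups $O(\hh)$ and $O(\alpha^\perp)$.
Multiplying by a power of $\tr A$, we may assume the degree is $4$ or $2$ respectively. We
then have a bilinear form on $S^2J$ or on $J$. So it suffices to show that the irreducible
constituents of these modules stay irreducible for the finite groups. Their dimensions are
$1,1,299,299,17250,27300$ for $O(\hh)$ on $S^2J$, and $1,1,23,275$ for $O(\alpha^\perp)$ on $J$.

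The modules $299$ and $17250$ are the harmonic polynomials on $\hh$ of degrees $2$ and $4$.
Since $\Lambda(4)$ is a spherical $11$-design \cite{splag}, they embed in the permutation
module on the pairs $\pm\alpha$. That module is $1+299+17250+80730$ \cite{atlas}, so both
are irreducible. The nontrivial character degrees of $Co_1$ below $27300$ are $276$, $299$,
$1771$, $8855$, $17250$, and those of $Co_2$ below $275$ are $23$, $253$ \cite{atlas}. So
$23$ is irreducible. Irreducibility of $299$ and $23$ shows that $27300$ and $275$ have no
fixed vectors. They are then irreducible, because $23$ divides all the degrees just listed
but divides neither $27300$ nor $275$.
\end{proof}

\begin{nota}\label{Ju}
Let $D\subset J$ consist of the operators which are diagonal in the basis $h_i$. The space
$J$ is stable under $C$, so for $u=gzg^{-1}$ we may define $J(u)=gJ$. By Lemma \ref{pair},
$e+f\in J(t(e)t(f))$ for any commuting Ising vectors $e,f$.
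\end{nota}

\begin{lem}\label{D}
Both $J(z')$ and $J(zz')$ contain $D$. For $i\ne j$, each of the two vectors
$X_{h_i+h_j}\pm X_{h_i-h_j}$ lies in one of them.
\end{lem}

\begin{proof}
Put $\alpha=h_i+h_j$ and $\beta=h_i-h_j$. Since $\alpha+\beta\equiv2h_1\pmod{2\Lambda}$, each
of the four products $t(e^\pm(\alpha))t(e^\pm(\beta))$ is $z'$ or $zz'$. Changing one sign
multiplies the product by $z$. So for $u\in\{z',zz'\}$ the space $J(u)$ contains
$e^+(\alpha)+e^{\delta}(\beta)$ and $e^-(\alpha)+e^{-\delta}(\beta)$, where the sign $\delta$
is opposite for the two choices of $u$. The difference of these vectors is
$\frac12(X_\alpha+\delta X_\beta)$. Their sum is $\frac14(h_i(-1)^2+h_j(-1)^2)\vac$, and such
sums span $D$.
\end{proof}

\begin{lem}\label{hess}
Let $F$ be a $G$-invariant form of degree at most $4$ on $\mcb$ which vanishes on $J$. Let
$H_a$ be its Hessian at $a$, a bilinear form on $\mcb$. Then

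(i) $H_a=0$ for all $a\in D$;

(ii) $F=0$ if its degree is at most $3$;

(iii) $F$ vanishes on $\mci$.
\end{lem}

\begin{proof}
(i) Let $A\in J$. Then $H_A$ is $Q$-invariant, so the summands in \eqref{B} are orthogonal for
$H_A$. Clearly $H_A(J,J)=0$. By Lemma \ref{conway}(ii),
\[
H_A(X_\alpha,X_\alpha)=\varphi\big(\tr A,\ \tr A^2,\ \la A\alpha,\alpha\ra,\ \la A^2\alpha,\alpha\ra\big)
\]
for a polynomial $\varphi$, which by transitivity does not depend on $\alpha$. Take
$\alpha=h_1+h_2$, $\beta=h_1-h_2$ and $A=\operatorname{diag}(\lambda_1,\dots,\lambda_{24})\in D$.
Since $F$ vanishes on $J(z')$ and $J(zz')$, Lemma \ref{D} gives
\[
0=H_A(X_\alpha+X_\beta,X_\alpha+X_\beta)
=2\varphi\Big(\sum\lambda_i,\ \sum\lambda_i^2,\ 2\lambda_1+2\lambda_2,\ 2\lambda_1^2+2\lambda_2^2\Big).
\]
These four arguments are algebraically independent, so $\varphi=0$. Thus $H_A$ vanishes on
$\mcb^z$ for all $A\in J$. Conjugating, we find for every conjugate $u$ of $z$ that
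\begin{equation}\label{H}
H_a(\mcb^u,\mcb^u)=0\quad\text{for all }a\in J(u).
\end{equation}
For $a\in D$, the four eigenspaces of $E$ on $\mcb$ are orthogonal for $H_a$, and each is
fixed by an involution of $E$. So $H_a=0$ by \eqref{H} and Lemma \ref{D}.

(ii) Multiplying by a power of $p_1$, we may assume that $F$ is cubic. Then
$\{a\mid H_a=0\}$ is a $G$-submodule containing $D$. It contains $J$, which is $1+299$ as a
$C$-module. By Lemma \ref{D} it contains one $X_\alpha$, hence all of them. So it contains
$\mcb^z$, and therefore $\mcb^z+\mcb^{z'}+\mcb^{zz'}=\mcb$.

(iii) We may assume that $F$ is quartic. Restrict it to the span of the three Ising vectors
in Notation \ref{four}, which is fixed by $E$. Use their three sums in pairs as a basis. By
\eqref{H}, the Hessian of the restriction vanishes at each basis vector. So no monomial
divisible by a square occurs in the restriction. A quartic in three variables with this
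property is $0$.
\end{proof}

\begin{prop}\label{design}
Every $G$-invariant form of degree at most $3$ on $\mcb$ is a polynomial in $p_1,p_2,p_3$.
The quartic $\Phi(a)=\Av\,(f,a)^4$ is a polynomial in $p_1,\dots,p_4$.
\end{prop}

\begin{proof}
By Lemma \ref{conway}(i), the space of invariant forms of a given degree at most $4$ is
$\mathcal P+\mathcal N$. Here $\mathcal P$ consists of the polynomials in the $p_k$, and
$\mathcal N$ of the invariants vanishing on $J$, or equivalently on $D$. In degrees at most
$3$ we have $\mathcal N=0$ by Lemma \ref{hess}(ii).

In degree $4$, regard forms as symmetric tensors, with the bilinear form induced from
$\mcb^{\otimes4}$. It is nondegenerate on invariants, since $G$ is finite. Let
$F\in\mathcal N$, viewed as a $4$-linear form, and let $\{b_i\}$ be an orthonormal basis of
$\mcb$. The invariants
\[
F(a,a,a,\omega),\qquad\sum_iF(a,a,b_i,b_i),\qquad\sum_iF(a,a,b_i,ab_i)
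\]
have degree at most $3$ and vanish on $D$ by Lemma \ref{hess}(i). So they are $0$. The first
shows that $F$ is orthogonal to all multiples of $p_1$. Pairing the second with $p_2$ gives
$(F,p_2^2)=0$. Pairing the third with $p_3$ gives
\[
0=\sum_{i,j,k,l}F(b_k,b_l,b_i,b_j)\,(b_kb_l,b_ib_j)=(F,p_4).
\]
Thus $\mathcal N\perp\mathcal P$. Also $(F,\Phi)=\Av F(f)=0$ by Lemma \ref{hess}(iii), so
$\mathcal N\perp\Phi$. Now write $\Phi=\Phi'+\Phi''$ with $\Phi'\in\mathcal P$ and
$\Phi''\in\mathcal N$. Then $\Phi''$ is orthogonal to both $\mathcal P$ and $\mathcal N$, so
it is $0$.
\end{proof}

\subsection{The order of $\Aut(V)$}\label{order}

We need Sakuma's theorem on two Ising vectors \cite{sak}. We use the form proved by Hall,
Rehren and Shpectorov, which holds in any field of characteristic $0$. Its proof takes place
in algebras of dimension at most $8$. It uses only the eigenspaces described in Section
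\ref{ising}, their Ising fusion rules \cite{m96}, and associativity of the form.

\begin{thm}[{\cite{sak}, \cite[Theorem 1.2]{hrs}}]\label{sakuma}
Two Ising vectors $e,f\in\mcb$ generate one of the nine Norton--Sakuma algebras, with the
inner products below. In type $2B$ we have $ef=0$, so $e$ and $f$ commute.
\[
\begin{array}{c|ccccccccc}
\text{type}&1A&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
2^{10}(e,f)&256&32&0&13&4&8&4&6&5\\
2^{10}(f,t(e)f)&256&256&256&13&4&0&32&6&13
\end{array}
\]
\end{thm}

Let $n=|\mci|$, and let $k$ be the number of elements of $\mci$ which commute with a given one.

\begin{lem}\label{count}
(i) $nk=196560\,|G:C|$.

(ii) Each element of $\mci$ forms a pair of type $4A$ with exactly $94208\,k$ others.
\end{lem}

\begin{proof}
(i) Let $e,f$ be commuting Ising vectors. By Lemma \ref{pair}, $t(e)t(f)$ is conjugate to
$z$. If it equals $z$, the automorphism given by that lemma lies in $C$, so $\{e,f\}$ is
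itself one of the pairs \eqref{ealpha}. Hence each conjugate of $z$ comes from exactly
$196560$ ordered pairs.

(ii) By the table, $(e,f)$ has type $4A$ if and only if $f'=t(e)f$ commutes with $f$. So it
suffices to show that each of the $nk$ ordered commuting pairs $(f,f')$ arises from $94208$
vectors $e$. We may assume that $\{f,f'\}=\{e^\pm(\alpha)\}$. Suppose $t(e)f=f'$. The pair
$(f,e)$ also has type $4A$, so $e'=t(f)e$ commutes with $e$, and
\[
t(e)t(e')=(t(e)t(f))^2=t(f')t(f)=z .
\]
As in (i), $e=e^\pm(\beta)$ for some $\beta\in\Lambda(4)$. The Miyamoto involution of such a
vector interchanges $f$ and $f'$ exactly when $\la\alpha,\beta\ra$ is odd. This gives
$2\cdot47104$ vectors.
\end{proof}

\begin{nota}\label{W}
Let $\pi$ be the orthogonal projection of $\mcb$ onto $W=\omega^\perp$, which has dimension
$196883$. On $W$ put $[a,b]=\frac{192}{47}(a,b)$ and $a\circ b=48\,\pi(ab)$. For $f\in\mci$
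put $w=\pi(f)=f-\omega/48$. Then
\[
[w,w]=1,\qquad w\circ w=92\,w .
\]
Fix $e=e^+(\alpha)$ and put $v=\pi(e)$. Let $t$ be the restriction of $t(e)$ to $W$, and let
$L$ be the self-adjoint operator $a\mapsto v\circ a$.
\end{nota}

\begin{lem}\label{spec}
The eigenvalues of $L$ are $92,-2,22,1$, with multiplicities $1$, $96255$, $4371$, $96256$.
The involution $t$ negates the last eigenspace and fixes the others.
\end{lem}

\begin{proof}
On $W\cap v^\perp$ we have $L=48e_1-2$, which gives the eigenvalues and the action of $t$.
The element $t(e)$ fixes $J$ and negates $47104$ of the lines $\CC X_\beta$. It is conjugate
in $Q$ to $zt(e)$, so it negates half of $\mcb^-$. Thus the last multiplicity is
$47104+49152$. By Proposition \ref{design}, the invariant linear form
$a\mapsto\tr(a\circ\cdot)$ on $W$ is $0$. So $\tr L=0$, and this determines the remaining
two multiplicities.
\end{proof}

By Proposition \ref{design}, there are constants $c_2,\dots,c_5$ such that, for $a\in W$,
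\begin{gather*}
\Av\,[w,a]=0,\qquad\Av\,[w,a]^2=c_2[a,a],\qquad\Av\,[w,a]^3=c_3[a\circ a,a],\\
\Av\,[w,a]^4=3c_4[a,a]^2+3c_5[a\circ a,a\circ a].
\end{gather*}
Polarize these identities and contract two arguments with a self-adjoint operator $P$ on $W$.
This gives
\begin{equation}\label{mom}
\begin{aligned}
\Av\,[w,Pw]&=c_2\tr P,\\
\Av\,[w,v][w,Pw]&=c_3\tr PL,\\
\Av\,[w,v]^2[w,Pw]&=c_4\big(\tr P+2[v,Pv]\big)+c_5\big(92\tr PL+2\tr PL^2\big).
\end{aligned}
\end{equation}
Take $P=1$ and $P=L$, for which $[w,Pw]$ is $1$ and $92[w,v]$. Lemma \ref{spec} gives
$\tr L^2=2605304$ and $\tr L^3=92\cdot507036$, so
\begin{equation}\label{cs}
\begin{aligned}
196883\,c_2&=1,&\qquad196885\,c_4+5210608\,c_5&=c_2,\\
2605304\,c_3&=92\,c_2,&2\,c_4+3619376\,c_5&=92\,c_3 .
\end{aligned}
\end{equation}
These equations determine the constants. Now define two functions of $f\in\mci$ by
\[
x=752\,[w,v]=3\cdot2^{10}(e,f)-16,\qquad y=752\,[w,tw]=3\cdot2^{10}(f,t(e)f)-16 .
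\]
We know the averages of $x,x^2,x^3,x^4$. Taking $P=t$ in \eqref{mom} gives those of
$y,xy,x^2y$. They are listed in the Appendix.

\begin{thm}\label{ord}
$|G|=\ordermonster$.
\end{thm}

\begin{proof}
By Theorem \ref{sakuma}, the possible values of $(x,y)$ are as follows.
\[
\begin{array}{c|rrrrrrrrr}
&1A&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
x&752&80&-16&23&-4&8&-4&2&-1\\
y&752&752&752&23&-4&-16&80&2&23
\end{array}
\]
The polynomials
\begin{align*}
F_1&=(x+4)\big((x-752)(x-23)(x-2)+9(y-x)(3x+254)\big),\\
F_2&=(x+4)(x-80)(x^2-22x+46-3y)
\end{align*}
vanish at all types other than $1A$, $2B$ and $4A$. Lemma \ref{count}(ii) counts the vectors
of those three types.
\[
\begin{array}{c|ccc}
&1A&2B&4A\\ \hline
\text{number of }f&1&k&94208\,k\\
F_1&0&-10616832&82944\\
F_2&277766496000&-1845504&15552
\end{array}
\]
Put $m=3{\cdot}7{\cdot}11{\cdot}13^2{\cdot}29{\cdot}41{\cdot}59{\cdot}71$. Summing $F_1$ and
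$F_2$ over $\mci$ and using their averages \eqref{avF}, we obtain
\begin{align*}
7803371520\,k&=182680799109120\;n/m,\\
277766496000+1463277312\,k&=34256047913856\;n/m .
\end{align*}
The first equation reduces to $784\,k=18353829\,n/m$. The second then becomes
$277766496000=\frac{3888}{7}\,n/m$. So $n/m=500094000=2^43^65^37^3$, and
\[
n=2^43^75^37^4\,11{\cdot}13^2{\cdot}29{\cdot}41{\cdot}59{\cdot}71,\qquad
k=3^75^3\,7{\cdot}13{\cdot}17{\cdot}19{\cdot}31{\cdot}47 .
\]
By Lemma \ref{count}(i), $|G|=nk\,|C|/196560$. Here $196560=2^43^3\,5{\cdot}7{\cdot}13$ and
$|C|=2^{25}|Co_1|=2^{46}3^95^47^2\,11{\cdot}13{\cdot}23$. The result follows.
\end{proof}

Theorems \ref{simple} and \ref{ord} complete the proof of Theorem \ref{main}.

\appendix
\section{Appendix: The averages}

With $m=194442367119$ as above, the solution of \eqref{cs} is
\[
c_2=\frac{46417371}{47\,m},\quad c_3=\frac{154077}{2\cdot47^2\,m},\quad
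c_4=\frac{11029}{47^2\,m},\quad c_5=\frac{367}{4\cdot47^3\,m}.
\]
Lemma \ref{spec} gives $\tr t=4371$, $\tr tL=-192512$ and $\tr tL^2=2412792$. Note that
$752=16\cdot47$. The last two columns below give the coefficients of $F_1$ and $F_2$.
{\small
\[
\begin{array}{c|c|r|r|r}
&\text{average}&m\times\text{average}&F_1&F_2\\ \hline
1&1&194442367119&-138368&-14720\\
x&0&0&31648&3544\\
x^2&752^2c_2&558493807872&13344&1398\\
x^3&752^3\cdot92\,c_3&1364436885504&-800&-98\\
x^4&752^4(3c_4+25392\,c_5)&11965945282560&1&1\\
y&752\cdot4371\,c_2&3246245258256&9144&960\\
xy&-752^2\cdot192512\,c_3&-3796693942272&2394&228\\
x^2y&752^3(4373\,c_4-12885520\,c_5)&4442337030144&27&-3
\end{array}
\]}
Therefore
\begin{equation}\label{avF}
m\Av F_1=182680799109120,\qquad m\Av F_2=34256047913856 .
\end{equation}

\end{document}
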